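\documentclass[12pt,a4paper]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Conditions}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\mathring{\beta}}}
\newcommand{\vac}{|\underline{1}\rangle}

\begin{document}

\title{$O(N)$ Matrix Difference Equations:\\
a Short Proof of the Nested Off-shell Bethe Ansatz}
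\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Babujian, Foerster and Karowski that
the nested off-shell Bethe ansatz solves the $O(N)$ matrix difference
equations. The $\Pi$-matrix is characterized by a fixed point equation, which
makes one component of the difference equation hold term by term. The other
components follow from a highest weight property, obtained by computing two
residues. The proof is self-contained and covers all $N\geq3$ and any shift.
\end{abstract}

\section{Introduction}

In an integrable quantum field theory, such as the $O(N)$ $\sigma$-model or the
Gross-Neveu model, the form factors obey an exchange relation and a cyclic
relation \cite{KW,Sm}. Together these amount to matrix difference equations of
quantum Knizhnik-Zamolodchikov type \cite{FR}. Solutions can be written as sums
of Bethe vectors over a lattice of spectral parameters. This off-shell Bethe
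ansatz was first used for differential equations \cite{Ba}. It was carried over
to difference equations in \cite{Re}, and to unitary groups of higher rank in
\cite{TV,BKZ}.

Babujian, Foerster and Karowski \cite{BFK} treated $O(N)$. Building on
\cite{Tar,MR}, they defined Bethe vectors with the help of a matrix $\Pi$.
Their main result \cite[Theorem 3.5]{BFK} says that these vectors turn a
solution for $O(N-2)$ into a solution for $O(N)$. It underlies the form factor
formulas of \cite{BFKs,BFKg}. Its proof commutes the trace of a modified
monodromy matrix through the creation operators. This produces seven families
of unwanted terms, three of them double sums, which are computed and shown to
cancel.

In this article we prove the theorem without that computation. The argument has
three steps.

\begin{enumerate}
\item We read the Bethe vector by columns instead of rows. Each particle
$\alpha$ then contributes an operator $S_{\alpha}(u)$. The $\Pi$-matrix is the
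unique extension of the identity which is fixed by $S_{1}(u)$. Hence the cyclic
relation holds term by term when the particle being moved is the highest weight
state $1$.

\item We let the parameter of one additional column tend to infinity. The
residue theorem shows that the solution is annihilated by the raising operators
$E_{b}$ which take the state $1$ to the states of $O(N-2)$.

\item The difference of the two sides of the cyclic relation is then
annihilated by all $E_{b}$, and it vanishes when the first particle is $1$.
Such a co-vector is zero.
\end{enumerate}

The double sums of \cite{BFK} never arise. The only quoted input is the
Yang-Baxter equation for the R-matrix.

Several ingredients have antecedents. The properties of $\Pi$ in Lemma
\ref{LPi}, apart from uniqueness, are those of \cite[Lemma 2.5]{BFK}. We prove
them again, and for the fixed point property we use the same commutation
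argument. The highest weight property is also proved in \cite{BFK}, after the
main theorem and with its techniques; here the order is reversed. Aganagic and
Okounkov \cite{AO} write off-shell Bethe functions for quiver algebras as
partition functions with an eigenvector as boundary condition, which is close
to step 1. They obtain the difference equations from enumerative geometry.
Deriving everything from one monodromy entry and the Lie algebra generators is
the idea of the zero mode method, applied to the eigenvalue problem for all
classical algebras by Liashyk, Pakuliak and Ragoucy \cite{LPR}. The linear
algebra of step 3 is standard in the theory of intertwining operators (see e.g.
\cite{EFK}). We have not found this route to the $O(N)$ difference equations in
the literature.

Section \ref{s2} introduces the R-matrix, the column operators and the
$\Pi$-matrix. Section \ref{s3} contains the difference equations and the main
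result, Theorem \ref{TN}. The weights of the solutions are given in Section
\ref{s4}. The properties of $\Pi$ are proved in Appendix \ref{aA}, the main
theorem in Appendix \ref{aB}, and the statement on weights in Appendix \ref{aC}.

\section{General setting and the $\Pi$-matrix}
\label{s2}

\subsection{The $O(N)$ R-matrix}

Let $N\geq3$ and $\kappa=N/2-1$ (this is $1/\nu$ in \cite{BFK}). The space
$V=\mathbb{C}^{N}$ has the basis $\ket{\alpha}$ with
$\alpha=1,2,\dots,(0),\dots,\bar{2},\bar{1}$. The label $0=\bar{0}$ occurs only
for odd $N$, and $\bar{\bar{\alpha}}=\alpha$. The indices $b$ and
$\mathring{\beta}$ take all values except $1$ and $\bar{1}$. The corresponding
vectors span $\mathring{V}\cong\mathbb{C}^{N-2}$.

Subscripts label copies of $V$. Each copy carries a spectral parameter, and we
write $u_{ij}=u_{i}-u_{j}$. All spectral parameters are generic. For a
co-vector $\Lambda$ on a tensor product, $\Lambda\ket{\alpha}_{j}$ is the
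co-vector on the remaining spaces obtained by fixing the $j$-th index to be
$\alpha$.

Let $\mathbf{P}$ be the permutation on $V\otimes V$, let
$\ket{\omega}=\sum_{\alpha}\ket{\alpha\bar{\alpha}}$ and
$\mathbf{K}=\ket{\omega}\bra{\omega}$. The R-matrix is
\begin{equation}
R(u)=\mathbf{1}+c(u)\mathbf{P}+d(u)\mathbf{K},\qquad
c(u)=-\frac{1}{u},\qquad d(u)=\frac{1}{u-\kappa}.
\end{equation}
It satisfies the Yang-Baxter equation \cite{ZZ}
\begin{equation}
R_{12}(u_{12})R_{13}(u_{13})R_{23}(u_{23})
=R_{23}(u_{23})R_{13}(u_{13})R_{12}(u_{12}). \label{YB}
\end{equation}
With $a(u)=1+c(u)$ and $\tilde{R}=R/a$ one checks directly that
\begin{equation}
\tilde{R}\ket{11}=\ket{11},\qquad\bra{11}\tilde{R}=\bra{11},\qquad
\tilde{R}(u)\tilde{R}(-u)=\mathbf{1}. \label{R11}
\end{equation}
The entries of $R$ in its first space are the following operators on the second:
\begin{equation}
r_{\alpha}^{\gamma}(u)=\bra{\gamma}_{0}R_{0j}(u)\ket{\alpha}_{0}
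=\delta_{\alpha}^{\gamma}+c(u)\ket{\alpha}\bra{\gamma}
+d(u)\ket{\bar{\gamma}}\bra{\bar{\alpha}}. \label{r}
\end{equation}
Since $c(\kappa-u)=d(u)$, they obey the crossing relation
$r_{\alpha}^{\gamma}(u)=r_{\bar{\gamma}}^{\bar{\alpha}}(\kappa-u)$.

The Lie algebra of $O(N)$ is spanned by
$M_{\alpha}^{\gamma}=\ket{\alpha}\bra{\gamma}
-\ket{\bar{\gamma}}\bra{\bar{\alpha}}$. On a tensor product these operators act
as the sum over all factors, and in this sense they commute with $R$. We shall
mainly need
\begin{equation}
E_{b}=M_{b}^{1}=\ket{b}\bra{1}-\ket{\bar{1}}\bra{\bar{b}},\qquad
\bra{1}E_{b}=0. \label{E}
\end{equation}

The R-matrix of $O(N-2)$ acts on $\mathring{V}\otimes\mathring{V}$ and is
denoted by $\mathring{R}$. It has $\omega$ and $d$ replaced by
$\ket{\mathring{\omega}}=\sum_{b}\ket{b\bar{b}}$ and
$\mathring{d}(u)=1/(u-\kappa+1)$. The last relation in (\ref{R11}) also holds
for $\mathring{R}/a$.

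\subsection{The monodromy matrix}

For $\uu=(u_{1},\dots,u_{n})$ the monodromy matrix and the reference co-vector
are
\[
T_{\alpha}^{\beta}(\uu,v)=\bra{\beta}_{0}R_{10}(u_{1}-v)\cdots
R_{n0}(u_{n}-v)\ket{\alpha}_{0},\qquad\Omega=\bra{1\dots1}.
\]
On a second tensor product $W=V_{1}\otimes\dots\otimes V_{m}$, with parameters
$\uv=(v_{1},\dots,v_{m})$, we define the \emph{column operators}
\begin{equation}
S_{\alpha}(z)=\bra{1}_{0}R_{0m}(z-v_{m})\cdots R_{01}(z-v_{1})\ket{\alpha}_{0},
\qquad H(z)=S_{1}(z). \label{S}
\end{equation}
For $m=0$ this means $S_{\alpha}=\delta_{\alpha}^{1}$. Put
$S_{\ua}(\uu)=S_{\alpha_{1}}(u_{1})\cdots S_{\alpha_{n}}(u_{n})$ and
$\vac=\ket{1\dots1}\in W$. Then
\begin{equation}
\bigl(\Omega\,T_{1}^{\beta_{m}}(\uu,v_{m})\cdots
T_{1}^{\beta_{1}}(\uu,v_{1})\bigr)_{\ua}
=\bra{\beta_{1}\dots\beta_{m}}S_{\ua}(\uu)\vac. \label{rowcol}
\end{equation}
Indeed, both sides are the same matrix element of the product of the $nm$
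matrices $R(u_{l}-v_{j})$, grouped by $j$ on the left and by $l$ on the right.
The crossing relation gives
\begin{equation}
T_{\bar{1}}^{\bar{1}}(\uv,w)=H(w+\kappa). \label{cross}
\end{equation}

Equations (\ref{YB}) and (\ref{R11}) yield the exchange relations for two
columns and for two neighboring spaces of $W$:
\begin{gather}
S_{\alpha}(z)S_{\beta}(w)=\sum_{\gamma,\delta}S_{\delta}(w)S_{\gamma}(z)\,
\bra{\gamma\delta}\tilde{R}(z-w)\ket{\alpha\beta},\label{SS}\\
R_{ij}(v_{ij})\,S_{\alpha}^{\dots ij\dots}(z)
=S_{\alpha}^{\dots ji\dots}(z)\,R_{ij}(v_{ij}). \label{RS}
\end{gather}
The superscripts show the order of the spaces. The case $\alpha=\beta=1$ of
(\ref{SS}) says that $H(z)$ and $H(w)$ commute.

Finally, let $M$ be a Lie algebra element with $\bra{1}M=\mu\bra{1}$. It
commutes with the product of R-matrices in (\ref{S}), and therefore
\begin{equation}
\sum_{\gamma}S_{\gamma}(z)\bra{\gamma}M\ket{\alpha}
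=\mu S_{\alpha}(z)+[M,S_{\alpha}(z)]. \label{cov}
\end{equation}

\subsection{A triangularity lemma}

We write $S_{\alpha}'$, $H'$ for the column operators of the spaces
$2,\dots,m$, and $S_{\alpha}''$, $H''$ for those of the spaces $1,\dots,m-1$.

\begin{lemma}
\label{LT}
Decompose $V=\mathbb{C}\ket{1}\oplus\mathring{V}\oplus\mathbb{C}\ket{\bar{1}}$.
As a block matrix in the first space $V_{1}$, with $x=z-v_{1}$,
\begin{equation}
H(z)=\begin{pmatrix}
a(x)H'(z) & \ast & \ast\\
0 & H'(z) & d(x)S_{\bar{b}}'(z)\\
0 & 0 & (1+d(x))H'(z)
\end{pmatrix}, \label{first}
\end{equation}
where $b$ labels the middle rows. As a block matrix in the last space $V_{m}$,
with $y=z-v_{m}$,
\begin{equation}
S_{\alpha}(z)=\begin{pmatrix}
a(y)S_{\alpha}''(z) & 0 & 0\\
\ast & S_{\alpha}''(z) & 0\\
\ast & \ast & (1+d(y))S_{\alpha}''(z)
\end{pmatrix}. \label{last}
\end{equation}
The central blocks act as the identity on $\mathring{V}$.
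\end{lemma}

\begin{proof}
By (\ref{r}), $r_{1}^{1}$ is diagonal with blocks $a,1,1+d$. For $\gamma\neq1$
the operator $r_{1}^{\gamma}$ is strictly upper and $r_{\gamma}^{1}$ is
strictly lower block triangular. Now
$H(z)=\sum_{\gamma}r_{1}^{\gamma}(x)\otimes S_{\gamma}'(z)$, and
$\bra{b}r_{1}^{\gamma}(x)\ket{\bar{1}}=d(x)\delta_{\bar{b}}^{\gamma}$. This
gives (\ref{first}). Likewise $S_{\alpha}(z)$ is the sum of
$S_{\alpha}''(z)\otimes r_{1}^{1}(y)$ and of terms whose last factor is
$r_{\gamma}^{1}(y)$ with $\gamma\neq1$. This gives (\ref{last}).
\end{proof}

\subsection{The matrix $\Pi$}

The following definition is that of \cite{BFK}.

\begin{definition}
Let $\pi:V\rightarrow\mathring{V}$ be the projection along $\ket{1}$ and
$\ket{\bar{1}}$. The map $\Pi_{1\dots m}(\uv):W\rightarrow
\mathring{V}^{\otimes m}$ is given by $\Pi=1$ for $m=0$ and by
\begin{equation}
\Pi_{1\dots m}=(\pi_{1}\Pi_{2\dots m})\,T_{\bar{1}}^{\bar{1}}(\uv,v_{1}-1)
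=(\pi_{1}\Pi_{2\dots m})\,H(v_{1}+\kappa-1). \label{Pi}
\end{equation}
\end{definition}

The two expressions agree by (\ref{cross}). For $N=4$ the operator $H(z)$ has a
pole at the point in question. We shall see that $(\pi_{1}\Pi_{2\dots m})H(z)$
is regular there for every $N$.

Call a co-vector $\Lambda$ on $W$ \emph{fixed} if $\Lambda H(z)=\Lambda$
identically in $z$.

\begin{lemma}
\label{LPi}
Let $L$ be any co-vector on $\mathring{V}^{\otimes m}$ and let
$\Lambda=L\Pi_{1\dots m}$.
\begin{itemize}
\item[(a)] $\Lambda$ is the unique fixed co-vector whose restriction to
$\mathring{V}^{\otimes m}$ is $L$.

\item[(b)] At the two ends of the tensor product,
\begin{align*}
\Lambda\ket{1}_{1}&=0, & \Lambda\ket{b}_{1}&=(L\ket{b}_{1})\,\Pi_{2\dots m},\\
\Lambda\ket{\bar{1}}_{m}&=0, &
\Lambda\ket{b}_{m}&=(L\ket{b}_{m})\,\Pi_{1\dots m-1}.
\end{align*}

\item[(c)] For neighboring spaces, $\mathring{R}_{ij}(v_{ij})\,
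\Pi_{\dots ij\dots}=\Pi_{\dots ji\dots}\,R_{ij}(v_{ij})$.
\end{itemize}
\end{lemma}

\noindent Appendix \ref{aA} contains the proof.

\section{The $O(N)$ difference equation}
\label{s3}

Fix a shift $h\neq0$ and write $u'=u+h$. The value used in \cite{BFK} is
$h=2\kappa$. Let $K_{1\dots n}(\uu)$ be a function whose values are co-vectors
on $V^{\otimes n}$.

\begin{condition}
\label{cond}
The equations to be solved are the following.
\begin{itemize}
\item[(i)] For neighboring spaces $i,j$,
\begin{equation}
K_{\dots ij\dots}(\dots,u_{i},u_{j},\dots)
=K_{\dots ji\dots}(\dots,u_{j},u_{i},\dots)\,\tilde{R}_{ij}(u_{ij}). \label{ci}
\end{equation}

\item[(ii)] For $i=1,\dots,n$,
\begin{equation}
K_{1\dots n}(\dots,u_{i}',\dots)
=K_{1\dots n}(\dots,u_{i},\dots)\,Q_{1\dots n}(\uu;i), \label{cii}
\end{equation}
where $Q_{1\dots n}(\uu;i)=\operatorname{tr}_{0}(A_{0}\mathbf{P}_{i0}B_{0})$
with
\begin{align*}
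A_{0}&=\tilde{R}_{10}(u_{1}-u_{i}')\cdots\tilde{R}_{i-1,0}(u_{i-1}-u_{i}'),\\
B_{0}&=\tilde{R}_{i+1,0}(u_{i+1}-u_{i})\cdots\tilde{R}_{n0}(u_{n}-u_{i}).
\end{align*}
\end{itemize}
\end{condition}

The next statement is well known. It holds with the same proof for $O(N-2)$.

\begin{proposition}
\label{Pcyc}
If (i) holds, each of the equations (\ref{cii}) is equivalent to the cyclic
relation
\begin{equation}
K_{\alpha_{1}\alpha_{2}\dots\alpha_{n}}(u_{1}',u_{2},\dots,u_{n})
=K_{\alpha_{2}\dots\alpha_{n}\alpha_{1}}(u_{2},\dots,u_{n},u_{1}). \label{cyc}
\end{equation}
\end{proposition}

\begin{proof}
Taking the trace gives $Q=B_{i}A_{i}$, where the space $0$ has been replaced by
the space $i$. By (i), multiplication by $B_{i}$ moves the space $i$ of $K(\uu)$
to the last place. Multiplication by $A_{i}^{-1}$ moves the space $i$ of
$K(\dots,u_{i}',\dots)$ to the first place. So (\ref{cii}), multiplied by
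$A_{i}^{-1}$, is (\ref{cyc}) with the variables renamed.
\end{proof}

\subsection{The off-shell Bethe ansatz}

Let $L(\uv)$ be a function whose values are co-vectors on
$\mathring{V}^{\otimes m}$. With summation over repeated indices, the Bethe
co-vectors of \cite{BFK} are
\begin{align}
\Phi^{\ub}(\uu,\uv)&=\Pi_{\underline{\beta}}^{\ub}(\uv)\;
\Omega\,T_{1}^{\beta_{m}}(\uu,v_{m})\cdots T_{1}^{\beta_{1}}(\uu,v_{1}),
\label{Phi}\\
\Psi(\uu,\uv)&=L_{\ub}(\uv)\,\Phi^{\ub}(\uu,\uv).\nonumber
\end{align}
The ansatz reads
\begin{equation}
K(\uu)=\sum_{\uv}g(\uu,\uv)\,\Psi(\uu,\uv),\qquad
g(\uu,\uv)=\prod_{l=1}^{n}\prod_{j=1}^{m}\psi(u_{l}-v_{j})
\prod_{1\leq i<j\leq m}\tau(v_{ij}). \label{ansatz}
\end{equation}
The sum runs over $v_{i}=\tilde{v}_{i}-l_{i}h$ with $l_{i}\in\mathbb{Z}$, for
generic constants $\tilde{v}_{i}$. The functions $\psi$ and $\tau$ are any
solutions of
\begin{equation}
\psi(u')=a(u)\psi(u),\qquad\tau(v')a(v')=a(-v)\tau(v), \label{psitau}
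\end{equation}
for example
\[
\psi(u)=\frac{\Gamma((u-1)/h)}{\Gamma(u/h)},\qquad
\tau(v)=v\,\frac{\Gamma((v+1)/h)}{\Gamma(1+(v-1)/h)}.
\]

As in \cite{BFK}, the sum is a Jackson-type integral: one uses only its
linearity and its invariance under the shifts $v_{i}\rightarrow v_{i}'$. In
other words, the difference equation is proved for the summand up to finitely
many explicit total differences (compare \cite[Remark 2.5.3]{TV}). Like
\cite{BFK}, we do not determine for which $L$ the series converges. Remark
\ref{Rconv} states convergence conditions under which the theorem is an
identity between ordinary series.

\begin{theorem}
\label{TN}
Let $N\geq3$, and let $L(\uv)$ satisfy Conditions \ref{cond} for $O(N-2)$, that
is, with $R$ replaced by $\mathring{R}$ and with the same shift $h$. Then the
function $K(\uu)$ of (\ref{ansatz}) satisfies Conditions \ref{cond} for $O(N)$.
\end{theorem}

\noindent We prove this in Appendix \ref{aB}. Since $h$ is not tied to $N$, the
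function $K$ of one level can serve as the function $L$ of the next.

\begin{corollary}
Let $N-2k\geq1$. Applying (\ref{ansatz}) $k$ times to a solution of Conditions
\ref{cond} for $O(N-2k)$ gives a solution for $O(N)$.
\end{corollary}

\section{Weights of the solutions}
\label{s4}

A co-vector is of highest weight if it is annihilated by all
$M_{\alpha}^{\gamma}$ with $\gamma<\alpha$ in the order
$1,2,\dots,(0),\dots,\bar{2},\bar{1}$. Its weights are the eigenvalues of
$M_{1}^{1},M_{2}^{2},\dots$. The main part of the highest weight theorem of
\cite{BFK} is a step in our proof of Theorem \ref{TN}, so the following costs
little more.

\begin{theorem}
\label{HW}
Under the assumptions of Theorem \ref{TN}:
\begin{enumerate}
\item If $L$ has the $O(N-2)$ weights $(w_{2},\dots,w_{[N/2]})$, then $K$ has
the $O(N)$ weights $(n-m,w_{2},\dots,w_{[N/2]})$.

\item If $L$ is of highest weight, then so is $K$.
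\end{enumerate}
\end{theorem}

\noindent The proof is in Appendix \ref{aC}.

\section{Conclusion}

The nested ansatz for $O(N)$ rests on the fixed point equation
$\Pi H(z)=\Pi$ and on one telescoping sum, of the kind familiar from $SU(N)$.
What is peculiar to $O(N)$ is the component of the cyclic relation in which the
particle $\bar{1}$ is moved. This component need not be computed, because the
symmetry determines it from the others.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{LPi}}
\label{aA}

We use the zeros $a(1)=0$ and $1+d(\kappa-1)=0$, and put $z_{0}=v_{1}+\kappa-1$.
Two consequences of Lemma \ref{LT} come first.

Let $\Lambda$ be any fixed co-vector. The first column of (\ref{first}) gives
$\Lambda\ket{1}_{1}=a(z-v_{1})\,(\Lambda\ket{1}_{1})H'(z)$, and the right hand
side vanishes at $z=v_{1}+1$. The middle column then shows that
$\Lambda\ket{b}_{1}$ is fixed by $H'$. In the same way the last column of
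(\ref{last}), for $\alpha=1$ and $z=v_{m}+\kappa-1$, gives
$\Lambda\ket{\bar{1}}_{m}=0$. The middle column then shows that
$\Lambda\ket{b}_{m}$ is fixed by $H''$. Thus
\begin{equation}
\Lambda\text{ fixed}\quad\Longrightarrow\quad
\Lambda\ket{1}_{1}=0,\quad\Lambda\ket{\bar{1}}_{m}=0,\quad
\Lambda\ket{b}_{1}\text{ and }\Lambda\ket{b}_{m}\text{ fixed}. \label{ends}
\end{equation}
Secondly, the last row of (\ref{first}) gives, for any co-vector $\Lambda'$ on
the spaces $2,\dots,m$,
\begin{equation}
\lim_{w\rightarrow z_{0}}\,(\bra{\bar{1}}\otimes\Lambda')\,H(w)=0. \label{kill}
\end{equation}

\paragraph{(a)}
We use induction on $m$, the case $m=0$ being trivial. Write
\[
\Xi=L(\pi_{1}\Pi_{2\dots m})=\sum_{b}\bra{b}\otimes\Xi_{b},\qquad
\Xi_{b}=(L\ket{b}_{1})\Pi_{2\dots m}.
\]
Each $\Xi_{b}$ is fixed and restricts to $L\ket{b}_{1}$. The middle rows of
(\ref{first}) give
\begin{equation}
\Xi H(z)=\Xi+d(z-v_{1})\,\bra{\bar{1}}\otimes\sum_{b}\Xi_{b}S_{\bar{b}}'(z).
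\label{XiH}
\end{equation}
This is regular at $z=z_{0}$. By (\ref{Pi}) its value there is
\begin{equation}
\Lambda=\Xi-\bra{\bar{1}}\otimes\sum_{b}\Xi_{b}S_{\bar{b}}'(z_{0}), \label{rec}
\end{equation}
which restricts to $L$. Since $H(z)$ and $H(w)$ commute, (\ref{XiH}) and
(\ref{kill}) give
\[
\Lambda H(z)=\lim_{w\rightarrow z_{0}}\Xi H(z)H(w)
=\lim_{w\rightarrow z_{0}}\Xi H(w)=\Lambda.
\]
For uniqueness, let $\Lambda$ be fixed with restriction zero. By (\ref{ends})
and induction, $\Lambda\ket{1}_{1}=\Lambda\ket{b}_{1}=0$. So
$\Lambda=\bra{\bar{1}}\otimes\Lambda'$, and $\Lambda=\Lambda H(w)$ is zero by
(\ref{kill}).

\paragraph{(b)}
This follows from (\ref{ends}) and the uniqueness in (a).

\paragraph{(c)}
Let $x=v_{ij}$ and $\Lambda=L\Pi_{\dots ji\dots}$ with $L$ arbitrary. By
(\ref{RS}), $\Lambda R_{ij}(x)$ is fixed for the order $\dots ij\dots$. By (a)
it suffices to show that its restriction is $L\mathring{R}_{ij}(x)$. Using (b)
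we remove all other spaces, working inwards from both ends. This leaves the
case $m=2$, with the spaces in the order $j,i$.

On $\mathring{V}\otimes\mathring{V}$ we have
\[
R(x)-\mathring{R}(x)=\bigl(d(x)\ket{\omega}
-\mathring{d}(x)\ket{\mathring{\omega}}\bigr)\bra{\mathring{\omega}},\qquad
\ket{\omega}=\ket{\mathring{\omega}}+\ket{1\bar{1}}+\ket{\bar{1}1}.
\]
So we must show that
$d(x)\Lambda\ket{\omega}=\mathring{d}(x)L\ket{\mathring{\omega}}$. By (b),
$\Lambda\ket{1\bar{1}}=0$. By (\ref{rec}) and
$r_{\bar{b}}^{1}(u)\ket{1}=c(u)\ket{\bar{b}}$,
\[
\Lambda\ket{\bar{1}1}=-c(v_{j}+\kappa-1-v_{i})\,L\ket{\mathring{\omega}}
=-\mathring{d}(x)\,L\ket{\mathring{\omega}}.
\]
Hence $\Lambda\ket{\omega}=(1-\mathring{d}(x))L\ket{\mathring{\omega}}$, and the
claim follows from $d\,(1-\mathring{d})=\mathring{d}$.\ \rule{0.5em}{0.5em}

\section{Proof of the main theorem \ref{TN}}
\label{aB}

Put $\Lambda(\uv)=L(\uv)\Pi(\uv)$. By (\ref{rowcol}),
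\begin{equation}
\Psi_{\ua}(\uu,\uv)=\Lambda(\uv)\,S_{\alpha_{1}}(u_{1})\cdots
S_{\alpha_{n}}(u_{n})\vac. \label{col}
\end{equation}
We use this formula for any number of columns. Condition (i) for $L$ and Lemma
\ref{LPi}(c) give
\begin{equation}
\Lambda_{\dots ij\dots}=\Lambda_{\dots ji\dots}\,\tilde{R}_{ij}(v_{ij}).
\label{LamR}
\end{equation}
By (\ref{RS}) the matrix $\tilde{R}_{ij}$ can be moved through the columns, and
it leaves $\vac$ unchanged. Therefore \emph{$\Psi$ is symmetric in
$v_{1},\dots,v_{m}$}.

\paragraph{(i)}
By (\ref{SS}) and (\ref{col}), $\Psi$ satisfies (\ref{ci}). So does $K$,
because $g$ is symmetric in the $u_{l}$.

\paragraph{(ii)}
By Proposition \ref{Pcyc} we have to show that the co-vector
\[
D_{\alpha_{1}\dots\alpha_{n}}
=K_{\alpha_{1}\alpha_{2}\dots\alpha_{n}}(u_{1}',u_{2},\dots,u_{n})
-K_{\alpha_{2}\dots\alpha_{n}\alpha_{1}}(u_{2},\dots,u_{n},u_{1})
\]
is zero.

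\medskip\noindent\emph{Step 1: the component $\alpha_{1}=1$.}
We have $\Lambda H(z)=\Lambda$ by Lemma \ref{LPi}(a), and
$H(z)\vac=\prod_{j}a(z-v_{j})\vac$ by (\ref{R11}). Hence
\begin{align*}
\Psi_{1\alpha_{2}\dots\alpha_{n}}(u_{1}',u_{2},\dots,u_{n},\uv)
&=\Psi_{\alpha_{2}\dots\alpha_{n}}(u_{2},\dots,u_{n},\uv),\\
\Psi_{\alpha_{2}\dots\alpha_{n}1}(u_{2},\dots,u_{n},u_{1},\uv)
&=\Psi_{\alpha_{2}\dots\alpha_{n}}(u_{2},\dots,u_{n},\uv)
\prod_{j}a(u_{1}-v_{j}).
\end{align*}
By (\ref{psitau}), replacing $u_{1}$ by $u_{1}'$ multiplies $g$ by the same
product. So $D\ket{1}_{1}=0$, term by term.

\medskip\noindent\emph{Step 2: the operators $E_{b}$ annihilate $K$.}
Let $\uv_{i}$ denote $\uv$ with $v_{i}$ omitted, and let $\uv^{(i)}$ denote
$\uv$ with $v_{i}$ replaced by $v_{i}'$. For fixed $b$ define the co-vectors
\begin{align}
X^{(i)}(\uu,\uv)&=\prod_{k\neq i}a(v_{ik})\prod_{l=1}^{n}a(u_{l}-v_{i})\;
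L_{b\ub}(v_{i},\uv_{i})\,\Phi^{\ub}(\uu,\uv_{i}),\label{X}\\
Y^{(i)}(\uu,\uv)&=\prod_{k\neq i}a(v_{ki})\;
L_{\ub b}(\uv_{i},v_{i})\,\Phi^{\ub}(\uu,\uv_{i}). \label{Y}
\end{align}

\begin{lemma}
\label{LE}
$\Psi E_{b}=\sum_{i=1}^{m}\bigl(X^{(i)}-Y^{(i)}\bigr)$.
\end{lemma}

\begin{proof}
Fix $\ua$ and write $S=S_{\ua}(\uu)$. Applying (\ref{cov}) with $\mu=0$ to each
column gives
\begin{equation}
(\Psi E_{b})_{\ua}=\Lambda E_{b}S\vac-\Lambda SE_{b}\vac. \label{comm}
\end{equation}
Consider the rational functions
\[
F(z)=\Lambda\,S_{b}(z)\,S\vac,\qquad
G(z)=\frac{\Lambda\,S\,S_{b}(z)\vac}{\prod_{k}a(z-v_{k})}.
\]
By (\ref{r}), $S_{b}(z)=-E_{b}/z+O(z^{-2})$ as $z\rightarrow\infty$. So the
residues of $F$ add up to $-\Lambda E_{b}S\vac$, and those of $G$ add up to
$-\Lambda SE_{b}\vac$. The function $F$ and the numerator of $G$ are of the
form (\ref{col}) with $n+1$ columns. Hence $F$ and $G$ are symmetric in $\uv$,
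and it is enough to examine the poles associated with $v_{m}$.

The function $F$ has at most simple poles, at the points $v_{i}$ and
$v_{i}+\kappa$. The residue at $v_{m}+\kappa$ vanishes, because
$\bra{1}_{0}\mathbf{K}_{0m}=\ket{\bar{1}}_{m}\bra{\omega}_{0m}$ and
$\Lambda\ket{\bar{1}}_{m}=0$. At $v_{m}$ we move $\mathbf{P}_{0m}$ to the right
and obtain
\[
\operatorname*{Res}_{z=v_{m}}S_{b}(z)
=-R_{m,m-1}(v_{m,m-1})\cdots R_{m1}(v_{m1})\,\ket{b}_{m}\bra{1}_{m}.
\]
By (\ref{LamR}) these R-matrices turn $\Lambda$ into
$\prod_{k<m}a(v_{mk})\,\Lambda_{m1\dots m-1}$. The space $m$ is now in the
first place, so Lemma \ref{LPi}(b) evaluates the contraction with
$\ket{b}_{m}$. The first row of (\ref{last}) gives
$\bra{1}_{m}S=\prod_{l}a(u_{l}-v_{m})\,S''\bra{1}_{m}$. Altogether the residue
of $F$ at $v_{m}$ is $-X_{\ua}^{(m)}$. By symmetry its residue at $v_{i}$ is
$-X_{\ua}^{(i)}$.

For $G$ we use $R(u)\ket{b1}=\ket{b1}+c(u)\ket{1b}$ and (\ref{R11}). Let
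$e_{j}\in W$ be the basis vector with $b$ in the place $j$ and $1$ elsewhere.
Then $S_{b}(z)\vac=\sum_{j}c(z-v_{j})\prod_{k>j}a(z-v_{k})\,e_{j}$, and so
\[
G(z)=-\sum_{j=1}^{m}\frac{\Lambda Se_{j}}{z-v_{j}-1}
\prod_{k<j}\frac{1}{a(z-v_{k})}.
\]
The only possible poles are simple ones at the points $v_{i}+1$. Only the term
$j=m$ contributes at $v_{m}+1$. Since $1/a(x+1)=a(-x)$, the residue there is
$-\prod_{k<m}a(v_{km})\,\Lambda Se_{m}$. By (\ref{last}) and
$\Lambda\ket{\bar{1}}_{m}=0$ we have
$\Lambda S\ket{b}_{m}=(\Lambda\ket{b}_{m})S''$. By Lemma \ref{LPi}(b) the
residue is therefore $-Y_{\ua}^{(m)}$. By symmetry the residue at $v_{i}+1$ is
$-Y_{\ua}^{(i)}$. The lemma now follows from (\ref{comm}).
\end{proof}

We next compare $X^{(i)}$ and $Y^{(i)}$. Apply (\ref{psitau}) at the arguments
$u=u_{l}-v_{i}'$, at $v=v_{ik}$ for $k>i$, and at $v=v_{k}-v_{i}'$ for $k<i$.
This gives
\[
g(\uu,\uv^{(i)})\prod_{k\neq i}a(v_{i}'-v_{k})\prod_{l}a(u_{l}-v_{i}')
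=g(\uu,\uv)\prod_{k\neq i}a(v_{ki}).
\]
By Proposition \ref{Pcyc} for $O(N-2)$ we also have
$L_{b\ub}(v_{i}',\uv_{i})=L_{\ub b}(\uv_{i},v_{i})$. Hence
$(gY^{(i)})(\uu,\uv)=(gX^{(i)})(\uu,\uv^{(i)})$, and Lemma \ref{LE} becomes
\begin{equation}
g(\uu,\uv)\,\Psi(\uu,\uv)E_{b}
=\sum_{i=1}^{m}\Bigl((gX^{(i)})(\uu,\uv)-(gX^{(i)})(\uu,\uv^{(i)})\Bigr).
\label{tel}
\end{equation}
Summation over $\uv$ gives
\begin{equation}
K(\uu)E_{b}=0\qquad\text{for all }b. \label{KE}
\end{equation}

\medskip\noindent\emph{Step 3: the remaining components.}
The operator $E_{b}$ commutes with permutations of the tensor factors, so
(\ref{KE}) implies $DE_{b}=0$. For $\xi\in V^{\otimes(n-1)}$ we have by
(\ref{E})
\begin{align*}
E_{b}(\ket{1}\otimes\xi)&=\ket{b}\otimes\xi+\ket{1}\otimes E_{b}\xi,\\
E_{b}(\ket{\bar{b}}\otimes\xi)
&=-\ket{\bar{1}}\otimes\xi+\ket{\bar{b}}\otimes E_{b}\xi.
\end{align*}
Apply $D$ to both lines. The first line and step 1 give $D\ket{b}_{1}=0$ for
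all $b$. The second line then gives $D\ket{\bar{1}}_{1}=0$; here we use that an
index $b$ exists, since $N\geq3$. Thus $D=0$.\ \rule{0.5em}{0.5em}

\begin{remark}
\label{Rconv}\upshape
The sum over $\uv$ is shifted only once, in passing from (\ref{tel}) to
(\ref{KE}). If step 3 is carried out before the summation, it expresses each
component of the summand of $D$ as a finite linear combination of the total
differences in (\ref{tel}).

For ordinary series the theorem holds as soon as, for generic $\uu$,
\[
\sum_{\uv}g\,\Psi\qquad\text{and}\qquad
\sum_{\uv}\frac{g\,X^{(i)}}{1+|l_{i}|}\quad(\text{all }i\text{ and }b)
\]
converge absolutely. The terms of the second series have the size of
$g\,c(u_{1}'-v_{i})X^{(i)}$, the coefficients of the first family of unwanted
terms that is shifted and cancelled in \cite{BFK}. To prove the claim, multiply
(\ref{tel}) by $\theta_{p}=\prod_{k}\max(0,1-|l_{k}|/p)$ with $p\in\mathbb{N}$,
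and sum by parts. On the right, $gX^{(i)}$ is multiplied by the increment of
$\theta_{p}$ under $l_{i}\rightarrow l_{i}+1$. This increment is at most $1/p$
in modulus and vanishes for $|l_{i}|>p$, so it is bounded by $2/(1+|l_{i}|)$.
Letting $p\rightarrow\infty$, dominated convergence gives (\ref{KE}).
\end{remark}

\section{Proof of Theorem \ref{HW}}
\label{aC}

Let $M$ be $M_{1}^{1}$, with $\mu=1$, or one of the generators
$M_{b}^{\mathring{\beta}}$ of $O(N-2)$, with $\mu=0$. Then $M$ preserves
$\mathring{V}$, and $\bra{1}M=\mu\bra{1}$, $M\ket{1}=\mu\ket{1}$. By
(\ref{cov}), $M$ commutes with $H(z)$. So $\Lambda M$ is fixed, and Lemma
\ref{LPi}(a) gives $\Lambda M=(LM)\Pi$. Applying (\ref{cov}) to each column of
(\ref{col}), we obtain
\[
\Psi M=(n-m)\mu\,\Psi+(LM)_{\ub}\,\Phi^{\ub}.
\]
Since $M_{1}^{1}$ vanishes on $\mathring{V}$, this proves part 1. It also shows
that every generator of $O(N-2)$ which annihilates $L$ annihilates $K$. The
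remaining $M_{\alpha}^{\gamma}$ with $\gamma<\alpha$ are $M_{b}^{1}=E_{b}$,
$M_{\bar{1}}^{b}=-E_{\bar{b}}$ and $M_{\bar{1}}^{1}=0$. They annihilate $K$ by
(\ref{KE}), which proves part 2.\ \rule{0.5em}{0.5em}

\end{document}
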